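\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{On Bounded Periods for Calabi--Yau 3-folds and 4-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

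\begin{abstract}
We bound the Weil--Petersson measure of the Calabi--Yau 3-folds and 4-folds in a complete family that carry a primitive integral class of small Hodge norm. If the moduli space is immersed in codimension one, the constants are absolute. In particular, under this condition, every non-rigid Calabi--Yau 3-fold deforms to one whose Hodge structure lies in a fixed compact set.
\end{abstract}

\maketitle

\section{Introduction}

The Iitaka fibration splits a variety of non-negative Kodaira dimension into a base of log general type and fibers of Kodaira dimension zero. Uniform statements about pluricanonical maps therefore need uniform information about Calabi--Yau varieties. Fujino and Mori \cite{fm} showed that the relevant information is Hodge theoretic: the index of the fiber and the middle Betti number of its canonical cover bound the denominator of the moduli part. Todorov and Xu \cite{tx} bounded these invariants for log fibers of dimension two, and Birkar and Zhang \cite{bz} showed that they suffice in every dimension. The effective Iitaka conjecture is now a theorem, and the rank of the transcendental cohomology of the fiber is bounded in terms of its dimension (see \cite{oai}, \cite{hls} and the account of the history in the latter).

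What is still missing is control of the fibers themselves. Call a smooth complex projective variety $X$ a {\it Calabi--Yau manifold} if $\omega_X\cong\cO_X$ and $h^1(\cO_X)=h^2(\cO_X)=0$.

\begin{conj}[Yau]\label{yau}
Calabi--Yau manifolds of a given dimension form finitely many deformation families.
\end{conj}

Together with \cite{bfmt}, boundedness of this kind is the natural route to the effective semi-ampleness conjecture \cite[7.13(3)]{ps}, which was left open in \cite{tx}. It is known for fibered 3-folds \cite{efgms}. For recent work on Picard numbers see \cite{xu}, and for finiteness of deformation types under a metric non-collapsing assumption see \cite{nc}.

Beyond a bound on the rank of the middle cohomology, (\ref{yau}) predicts a bound on its shape. For a polarized Calabi--Yau $n$-fold, let $\sys(X)$ be the smallest Hodge norm of a nonzero class in the lattice $H^n_{\rm prim}(X,\Z)/{\rm torsion}$. It tends to zero, for instance, at a large complex structure limit. If there are finitely many families, then each has a polarized member with $\sys(X)\ge\epsilon_0$, for a single $\epsilon_0>0$. The rank bound does not give this, since Hodge structures of fixed rank form a non-compact space and infinitely many families could escape to infinity in it.

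We prove this prediction under a condition on the singularities of the moduli space. Let $\cP$ be the moduli stack of projective varieties with canonical singularities, trivial canonical sheaf and $h^1(\cO)=h^2(\cO)=0$, polarized by a rational ample ray of numerical classes. It is a separated Deligne--Mumford stack, locally given by Kuranishi spaces. Let $\cM\subset\cP$ be a connected component of the locus of manifolds, and let $\overline{\cM}$ be the normalization of its closure. We say that $\cM$ is {\it immersed in codimension one} if $\overline{\cM}\to\cP$ is unramified outside a subset of codimension two.

The condition concerns only the general points of the boundary divisors of $\overline{\cM}$. It holds if the varieties parametrized by these points have unobstructed deformations. This is so if they are nodal \cite{ka}, or if they are terminal 3-folds \cite{na}. We know no example where the condition fails.

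Let $\mu$ be the Weil--Petersson measure of $\cM$, scaled to have mass one.

\begin{thm}\label{THM}
There are absolute constants $c,C>0$ with the following property. Let $\cM$ parametrize Calabi--Yau 3-folds with $h^{2,1}\ge1$, or Calabi--Yau 4-folds with $h^{3,1}\ge2$. If $\cM$ is immersed in codimension one, then for all $\epsilon>0$
$$\mu\{X\in\cM\mid\sys(X)\le\epsilon\}\le C\epsilon^{c}.$$
\end{thm}

No bound is assumed on the degree of the polarization, on the Picard number, or on the volume of $\cM$.

\begin{cor}\label{compact}
There is a compact set $\mathcal K$ of isomorphism classes of principally polarized Hodge structures of weight three such that every non-rigid Calabi--Yau 3-fold $X$ satisfies one of the following.
\begin{enumerate}
\item $X$ deforms to a manifold $X'$ with $H^3(X',\Z)/{\rm torsion}\in\mathcal K$.
\item $X$ degenerates, in codimension one, to a canonical Calabi--Yau 3-fold with obstructed deformations.
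\end{enumerate}
\end{cor}

Another consequence is that no family in (\ref{THM}) consists only of manifolds that are highly collapsed along special Lagrangian fibrations, see (\ref{syz}).

The main step is an inequality which holds for all these moduli spaces, with no condition on their singularities. Complete variations and the norm $|\theta|$ of the Higgs field are defined below.

\begin{thm}\label{moment}
For every complete variation of Hodge structure on a base $S$ of dimension $m$,
$$\int_S\sys^{-1/(2^{10}m^3)}\,d\mu\le401\,m^2\int_S|\theta|^2\,d\mu.$$
\end{thm}

The idea of combining the covolumes of sublattices of all ranks comes from the work of Eskin, Margulis and Mozes \cite{emm,em} on homogeneous spaces. A close relative of (\ref{drift}.1) was used by Liu and Shen \cite[\S8]{ls} to make bounded plurisubharmonic functions from negative powers of Hodge norms. The new point is (\ref{drift}.2): local Torelli forces every isotropic subspace to move at a definite rate, however large the Yukawa coupling is. Irreducibility of the monodromy alone does not give a statement like (\ref{THM}), see (\ref{igusa}).

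To bound the right hand side of (\ref{moment}) we start from the determinant of the Kodaira--Spencer map. This is the algebraic form of the Ricci curvature formula for the Weil--Petersson metric (cf. \cite{lusun}). We then use the bound on the denominator of the moduli part, as in \cite{fm}, \cite{tx} and \cite{hls}.

These results fall short of (\ref{yau}) and of \cite[7.13(3)]{ps}, and we prove neither. We also do not know how to remove the condition in (\ref{THM}). For the 3-folds satisfying it, (\ref{compact}) reduces (\ref{yau}) to a statement of Torelli type: only finitely many families have a member with Hodge structure in $\mathcal K$.

Section 2 contains the differential inequalities for isotropic subspaces. In Section 3 we show that the moduli part controls the degree of the next Hodge bundle. The statements above are deduced in Section 4.

\subsection*{Notations and Conventions}

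We work over $\C$. Let $n\in\{3,4\}$, and let $S$ be a smooth connected quasi-projective variety of dimension $m\ge n-2$. Consider a variation of Hodge structure on $S$ with lattice $H_\Z$, integral polarization $Q$, and Hodge bundles $H_q:=H^{n-q,q}$ for $0\le q\le n$. Its Higgs field gives maps $\theta_\xi:H_q\to H_{q+1}$ for $\xi\in T_S$. We call the variation {\it complete} if $H_0$ is a line bundle and $T_S\to{\rm Hom}(H_0,H_1)$ is an isomorphism. By the Bogomolov--Tian--Todorov theorem, primitive middle cohomology gives a complete variation on an \'etale chart of any $\cM$ with the Hodge numbers in (\ref{THM}).

The Hodge metric is $\langle x,y\rangle=Q({\sf C}x,\bar y)$, where ${\sf C}$ is the Weil operator. Thus $|Q(x,y)|\le|x||y|$. The adjoint of $\theta_\xi$ satisfies $\theta_\xi^*\bar x=\overline{\theta_\xi x}$. We write $\|\cdot\|$ for the Hilbert--Schmidt norm and $\|\cdot\|_{op}$ for the operator norm.

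The Weil--Petersson metric is the K\"ahler metric $|\xi|=\|\theta_\xi|_{H_0}\|$, and $\mu$ is its volume form scaled to have mass one. For an orthonormal basis $\xi_1,\dots,\xi_m$ of $T_S$ and a real function $u$ put
$$\theta_i=\theta_{\xi_i},\quad|\theta|^2=\sum\|\theta_i\|^2,\quad|\partial u|^2=\sum|\xi_iu|^2,\quad\Delta u=\sum\partial\bar\partial u(\xi_i,\bar\xi_i).$$
A sublattice $W\subset H_\Z$ with basis $w_1,\dots,w_k$ has $\covol(W)=|w_1\wedge\dots\wedge w_k|$, and $\covol(0)=1$. It is {\it isotropic} if $Q|_W=0$.

\section{Isotropic subspaces}

Fix a complete variation. Over a ball in $S$, let $W$ be a flat sublattice of rank $k\ge1$, and put $u_W=-2\log\covol(W)$.

\begin{thm}\label{drift}
The function $u_W$ has the following properties.
\begin{enumerate}
\item $|\partial u_W|^2\le16k\,(-\Delta u_W)$ and $|\partial u_W|^2\le4k|\theta|^2$.
\item If $W$ is isotropic, then $-\Delta u_W\ge1/200$.
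\end{enumerate}
\end{thm}

\begin{proof}
Let $P$ be the orthogonal projection onto $W_\C$. In (\ref{deriv}) we show that
$$|\partial u_W|^2=4\sum|\tr(P\theta_i)|^2,\qquad-\Delta u_W=2\sum\|[\theta_i,P]\|^2.$$
The second inequality of (1) follows, as $\|P\|^2=k$. Part (2) follows from (\ref{comm}).

For the first inequality, let $G$ act on $H_q$ by $n/2-q$. Then $\theta_i=[\theta_i,G]$, so $\tr(P\theta_i)=\tr([P,\theta_i]G)$. The operator $[P,\theta_i]$ is off-diagonal for the decomposition $W_\C\oplus W_\C^\perp$. The off-diagonal part of $G$ has squared norm at most $2\|GP\|^2\le8k$. Hence $|\tr(P\theta_i)|^2\le8k\|[\theta_i,P]\|^2$.
\end{proof}

The first lemma is the usual computation for a harmonic metric.

\begin{lemma}\label{deriv}
Along a holomorphic disc with coordinate $t$, and with $\theta=\theta_{\partial_t}$,
$$\partial_tu_W=2\tr(P\theta),\qquad\partial_t\partial_{\bar t}u_W=-2\|[\theta,P]\|^2.$$
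\end{lemma}

\begin{proof}
The flat connection is $D'+D''+\theta+\theta^*$, where $D'+D''$ is the Chern connection of $\bigoplus H_q$ and $D''\theta=0$. The flat section $w=w_1\wedge\dots\wedge w_k$ satisfies $D'w=-\theta w$ and $D''w=-\theta^*w$. Therefore
$$\partial_t|w|^2=-2\langle\theta w,w\rangle,\qquad\partial_t\partial_{\bar t}|w|^2=2|\theta w|^2+2|\theta^*w|^2.$$
Now $\theta w$ is the sum of $\tr(P\theta)w$ and a vector orthogonal to $w$ of norm $\|(1-P)\theta P\|\,|w|$. The same holds for $\theta^*$. Since
$$\|[\theta,P]\|^2=\|(1-P)\theta P\|^2+\|(1-P)\theta^*P\|^2,$$
both formulas follow.
\end{proof}

The map $\theta_\xi:H_1\to H_2$ need not be bounded for unit $\xi$. For 3-folds it blows up near a nodal fiber. So the next lemma cannot be obtained by a compactness argument.

\begin{lemma}\label{comm}
If $W$ is isotropic, then $\sum\|[\theta_i,P]\|^2\ge1/400$.
\end{lemma}

\begin{proof}
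Isotropy means that ${\sf C}W_\C$ is orthogonal to $W_\C$. So $J=P-{\sf C}P{\sf C}^{-1}$ is real and self-adjoint, with $\|J\|_{op}=1$. It anticommutes with ${\sf C}$, hence it changes the parity of $q$. Put
$$A_\xi=[\theta_\xi,J],\qquad\eta^2=\sum\|A_{\xi_i}\|^2.$$
As $\theta_\xi$ anticommutes with ${\sf C}$, we have $\eta^2\le4\sum\|[\theta_i,P]\|^2$. It suffices to prove $\eta\ge1/10$.

Write $x_q$ for the component of a vector $x$ in $H_q$, and fix a unit vector $\Omega\in H_0$. By completeness, every unit vector $e\in H_1$ is $\theta_\xi\Omega$ for a unit $\xi$. For this $\xi$ we have $\|A_\xi\|_{op}\le\eta$.

{\it (Step 1)}: $J\Omega$ is small. Write $J\Omega=v+v'$ with $v\in H_1$ and $v'\in H_3$. Since $\theta_\xi^*\Omega=0$,
$$A_\xi^*\Omega=-\theta_\xi^*J\Omega=-\langle v,e\rangle\Omega-\theta_\xi^*v'.$$
Taking $e$ parallel to $v$ gives $|v|\le\eta$.

If $n=3$, then $v'$ is a multiple of $\bar\Omega$. As $\theta_\xi^*\bar\Omega=\bar e$, the same formula gives $|v'|\le\eta$.

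If $n=4$, we use $m\ge2$ to choose $e$ orthogonal to $\overline{v'}\in H_1$. Then $(J\bar e)_0=\langle\bar e,v'\rangle\Omega=0$ and $\theta_\xi\bar e=\bar\Omega$. Hence $(A_\xi\bar e)_1=-(J\bar\Omega)_1=-\overline{v'}$, and again $|v'|\le\eta$.

Let $\Pi$ be the orthogonal projection onto $H_1\oplus\dots\oplus H_{n-1}$. We have shown that $|J\Omega|=|J\bar\Omega|\le\sqrt2\,\eta$. So $\|J(1-\Pi)\|_{op}\le2\eta$, and
$$\|J-\Pi J\Pi\|_{op}\le4\eta.$$

{\it (Step 2)}: the block $B:H_1\to H_2$ of $J$ is small. Let $e=\theta_\xi\Omega$ be any unit vector of $H_1$. Since $(Jv)_0=|v|^2\Omega$, we have
$$(A_\xi\Omega)_2=\theta_\xi v-Be,\qquad(A_\xi v)_1=|v|^2e-B^*\theta_\xi v.$$
We use the second identity to eliminate the uncontrolled vector $\theta_\xi v$ from the first:
\begin{align*}
|Be|^2&=\langle B^*\theta_\xi v,e\rangle-\langle(A_\xi\Omega)_2,Be\rangle\\
&=|v|^2-\langle A_\xi v,e\rangle-\langle A_\xi\Omega,Be\rangle\le2\eta^2+\eta.
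\end{align*}

{\it (Step 3)}: If $n=3$, the only blocks of $\Pi J\Pi$ are $B$ and its adjoint. If $n=4$, they are $(B,\bar B):H_1\oplus H_3\to H_2$ and its adjoint. In both cases $\|\Pi J\Pi\|_{op}\le\sqrt2\,\|B\|_{op}$. Thus
$$1=\|J\|_{op}\le4\eta+\sqrt{2\eta+4\eta^2}.$$
The right hand side is less than $1$ for $\eta\le1/10$.
\end{proof}

\section{Bounding the degree}

Let $\cM$ be as in (\ref{THM}), of dimension $m$. Choose a dense open subset $U$ of its coarse space over which $\cM$ is an \'etale gerbe. Let $Y$ be a smooth projective compactification of $U$ with simple normal crossing boundary. The bundles $F^n=H_0$ and $\det F^{n-1}$ define $\Q$-line bundles $\lambda$ and $\lambda'$ on $Y$. They are characterized by pulling back to the canonical extensions on covers that carry the family and have unipotent local monodromy. Thus $\lambda$ is the moduli part of the universal family.

Intersection numbers of $\lambda$ and $\lambda'$ are computed by the Chern forms of the Hodge metric (\cite[\S5]{cks}, \cite[5.20]{ko}). Up to a common constant, these forms take the values $\|\theta_\xi|_{H_0}\|^2$ and $\|\theta_\xi|_{H_1}\|^2$ on $\xi$. The divisor $\lambda$ is nef, and it is big by completeness. By duality $|\theta|^2=2m+(n-2)\sum\|\theta_i|_{H_1}\|^2$, so
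\begin{equation}\tag{$*$}
\int|\theta|^2\,d\mu=2m+(n-2)\,m\,\frac{\lambda'\cdot\lambda^{m-1}}{\lambda^m}.
\end{equation}

\begin{thm}\label{degree}
There is an absolute constant $p$ such that, if $\cM$ is immersed in codimension one, then
$$\lambda'\cdot\lambda^{m-1}\le(m+1)(p+1)\,\lambda^m.$$
\end{thm}

The uniformity of $p$ and of $m$ comes from the following result.

\begin{thm}[{\cite[Theorem 1.1, Corollary 1.4]{hls}}]\label{rank}
For each $n\ge3$ there is an integer $B_n$ with the following property. If $X$ is a Calabi--Yau manifold of dimension $n$, then the smallest rational Hodge substructure of $H^n(X,\Q)$ whose complexification contains $H^{n,0}$ has rank at most $B_n$. Moreover $2+2h^1(X,T_X)\le B_n$.
\end{thm}

\begin{lemma}\label{canonical}
Let $p={\rm lcm}\{k\mid\varphi(k)\le\max(B_3,B_4)\}$, where $\varphi$ is Euler's function. Then $K_Y\cdot\lambda^{m-1}\ge-(m+1)p\,\lambda^m$.
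\end{lemma}

\begin{proof}
We argue as in \cite[\S3]{fm}. The smallest rational subvariation containing $H_0$ has rank at most $B_n$. The automorphisms of a general polarized fiber act on it, and so do the local monodromies around the components of $Y\setminus U$. Their eigenvalues are roots of unity of degree at most $B_n$, hence $p$-th roots of unity. So $H_0^{\otimes p}$ descends to $U$, and its extension $p\lambda$ is Cartier on $Y$.

By Kawamata--Viehweg vanishing, $h^0(K_Y+jp\lambda)$ is a nonzero polynomial of degree $m$ in $j\ge1$. So it is nonzero for some $j\le m+1$. Intersect an effective divisor in this system with $\lambda^{m-1}$.
\end{proof}

By completeness, $\det(T_U\to{\rm Hom}(H_0,H_1))$ vanishes nowhere. Its divisor on $Y$ is a $\Q$-divisor $Z$ supported on $Y\setminus U$, with
$$Z\sim_\Q K_Y+\lambda'-(m+1)\lambda.$$
In view of (\ref{canonical}), Theorem (\ref{degree}) follows once we know that $\ord_DZ\le0$ for every component $D$ of $Y\setminus U$ with $\lambda^{m-1}\cdot D>0$. This is the content of (\ref{infinite}) and (\ref{finite}).

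Fix such a $D$. Take coordinates $(t,z_2,\dots,z_m)$ at a general point of $D=(t=0)$, and extract a root of $t$ to make the monodromy unipotent. Let $N$ be its logarithm and $W_\bullet$ the weight filtration. Let $\Omega$ generate the canonical extension of $F^n$, and let $l$ be minimal with $\Omega|_D\in W_l$. Then $\gr^W_l$ is a polarizable variation on an open part of $D$, with top Hodge bundle $\lambda|_D$. The Chern form of this bundle computes $\lambda^{m-1}\cdot D$ \cite{cks,ko}. So our assumption on $D$ gives:
\begin{itemize}
\item[($**$)] at a general point of $D$, the line spanned by $\Omega$ in $\gr^W_l$ has nonzero derivative in every nonzero direction tangent to $D$.
\end{itemize}

\begin{lemma}\label{infinite}
If $N\Omega|_D\ne0$, then $\ord_DZ=-1$.
\end{lemma}

\begin{proof}
We must show that $N\Omega$ and the $\nabla_{\partial_{z_j}}\Omega$ are linearly independent modulo $\Omega$ at a general point of $D$. Suppose
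$$c_1N\Omega+\sum_{j\ge2}c_j\nabla_{\partial_{z_j}}\Omega\in\C\,\Omega.$$
As $N\Omega\in W_{l-2}$, projecting to $\gr_l^W$ and using ($**$) gives $c_j=0$ for $j\ge2$. Then $c_1=0$, because $N$ is nilpotent and $N\Omega\ne0$.
\end{proof}

\begin{lemma}\label{center}
If $N\Omega|_D=0$, then $D$ is the birational transform of a divisor on the coarse space of $\overline{\cM}$.
\end{lemma}

\begin{proof}
After a finite base change, semistable reduction and the minimal model program \cite{hx} extend the family over the generic point of $D$, with trivial relative canonical sheaf and reduced $dlt$ special fiber. The condition $N\Omega|_D=0$ means that this fiber is irreducible with canonical singularities \cite{wa,to}. Pass to the relative ample model of the polarization. This is a small crepant modification, so the special fiber $X_0$ is still canonical. It is Du Bois, so it has the same numbers $h^i(\cO)$ as the general fiber. Hence $D$ has a center on the coarse space of $\overline{\cM}$.

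If the center had dimension less than $m-1$, then $X_0$ would be constant along a curve through a general point of $D$. Since $X_0$ is Du Bois, the specialization map $H^n(X_0)\to H^n_{\lim}$ is an isomorphism on $\gr_F^0$ \cite{st2}. Its image in $\gr_n^W$ is therefore a Hodge substructure containing the $(0,n)$ part, and so also $\Omega$. This substructure is constant along the curve, which contradicts ($**$).
\end{proof}

The next lemma is the only place where we use the condition on $\cM$.

\begin{lemma}\label{finite}
If $N\Omega|_D=0$, then $\ord_DZ\le0$.
\end{lemma}

\begin{proof}
By (\ref{center}), a general point of $D$ lifts to a smooth \'etale chart of $\overline{\cM}$ with coordinates $(w,z_2,\dots,z_m)$, where $t=w^r$ for some $r\ge1$. Since $\partial_t=r^{-1}w^{1-r}\partial_w$, it suffices to show that the determinant has order at most $0$ in the frame $\partial_w,\partial_{z_j}$.

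Restrict the family to a curve transverse to $(w=0)$, and make a base change that allows semistable reduction. We get $\cX\to\operatorname{Spec}R$, where $R$ is a discrete valuation ring with parameter $s$ and fraction field $K$. Let $\cX^\circ$ be the smooth locus of this morphism, and $X_0^\circ$ its special fiber. Put
$$\cH=H^1(\cX^\circ,T_{\cX^\circ/R}).$$
Then $\cH\otimes K=H^1(X_K,T_{X_K})$ has dimension $m$.

The variety $X_0$ is normal and not uniruled, and $h^1(\cO_{X_0})=0$. So its automorphism group is discrete, and $H^0(X_0^\circ,T_{X_0^\circ})=0$. It follows that $\cH$ has no $s$-torsion. Also $\cH/s\cH$ embeds in $H^1(X_0^\circ,T_{X_0^\circ})$.

Let $\Lambda\subset\cH$ be spanned by the Kodaira--Spencer classes of $\partial_w$ and the $\partial_{z_j}$. As $\overline{\cM}\to\cP$ is unramified at our point, these vectors give linearly independent first order deformations of $X_0$. Because $X_0$ is normal, the structure sheaf of a first order deformation is the direct image of its restriction to $X_0^\circ$ (cf. \cite{schl}). So the $m$ classes stay independent in $H^1(X_0^\circ,T_{X_0^\circ})$, and hence in $\cH/s\cH$. Thus $\cH/\Lambda$ is torsion free of rank zero, that is, $\Lambda=\cH$.

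Choose a semistable model $\widetilde\cX\to\cX$ which is an isomorphism over $\cX^\circ$. By \cite{st1}, the canonical extension of $H_1$ is $H^1(\widetilde\cX,\Omega^{n-1}_{\widetilde\cX/R}(\log\widetilde X_0))$. Since $\cX$ is canonical, a generator $\Omega$ of $\omega_{\cX/R}$ generates the canonical extension of $H_0$. Restrict to $\cX^\circ$, and use $\Omega$ to identify $\Omega^{n-1}_{\cX^\circ/R}$ with $T_{\cX^\circ/R}$. We see that the canonical extension of ${\rm Hom}(H_0,H_1)$, as a lattice in $\cH\otimes K$, is contained in $\cH=\Lambda$. So the determinant has order at most $0$.
\end{proof}

This completes the proof of (\ref{degree}).

\section{Bounded periods}

We first prove (\ref{moment}). Let $g$ be the largest rank of an isotropic sublattice of $H_\Z$. If $n=3$ then $g=m+1$. If $n=4$ then $Q$ has exactly $2m$ negative directions. So $g\le2m$ in both cases. A lattice vector with $|x|<1$ has $|Q(x,x)|<1$, hence is isotropic. If $g=0$ we get $\sys\ge1$, and (\ref{moment}) is trivial because $|\theta|^2\ge2$. So assume $g\ge1$.

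For $0\le k\le g$, let $U_k$ be the maximum of $u_W$ over all saturated isotropic sublattices $W$ of rank $k$. This is a single valued function on $S$, and $U_0=0$. Since $\bigwedge^kH_\Z$ is discrete, $U_k$ is locally the maximum of finitely many smooth functions. It is therefore locally Lipschitz, and smooth on the open set where the maximizing $W$ is unique. Put
$$b_k=k(2g-k),\qquad a=\frac1{64},\qquad\sigma=\frac1{2g^2},$$
and note that $kg\le b_k\le g^2$. Define
$$v_k=\frac{a}{b_k}U_k\quad(1\le k\le g),\qquad f=\max(0,v_1,\dots,v_g).$$

\begin{lemma}\label{unique}
At a point where $v_k>(1-\sigma)f$, exactly one sublattice computes $U_k$.
\end{lemma}

\begin{proof}
Suppose $W\ne W'$ both compute $U_k$. Let $V$ be the saturation of $W+W'$. For some $j\ge1$, the lattice $V$ has rank $k+j$ and $W\cap W'$ has rank $k-j$. By \cite[Lemma 5.6]{emm},
$$\covol(W\cap W')\covol(V)\le\covol(W)\covol(W').$$
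The lattice $V$ need not be isotropic, so we pass to the radical $V_0$ of $Q|_V$. It is saturated and isotropic, of some rank $i\le k+j$. Give $V/V_0$ the quotient norm. There $Q$ is integral and nondegenerate, and still satisfies $|Q(x,y)|\le|x||y|$. Hence $\covol(V/V_0)^2\ge|\det Q|\ge1$, and so $\covol(V_0)\le\covol(V)$. We obtain
$$2U_k\le U_{k-j}+U_i\le(b_{k-j}+b_i)f/a.$$
With $\beta=2g-2k\ge0$ we have $b_{k-j}=b_k-j\beta-j^2$ and $b_i\le b_k+j\beta$. Thus $b_{k-j}+b_i\le2b_k-1$, which gives $v_k\le(1-\frac1{2b_k})f\le(1-\sigma)f$.
\end{proof}

We also need cutoff functions.

\begin{lemma}\label{cutoff}
The integral $\int|\theta|^2d\mu$ is finite. There are smooth compactly supported functions $0\le\chi_r\le1$ on $S$, increasing to $1$, with $\int|\partial\chi_r|^2d\mu\to0$.
\end{lemma}

\begin{proof}
Take a simple normal crossing compactification of $S$, and a K\"ahler form $\omega_P$ on $S$ of Poincar\'e type. It has finite volume. The form $\xi\mapsto\|\theta_\xi\|^2$ is bounded by a multiple of $\omega_P$ \cite{sc}, and hence so is the Weil--Petersson form $\omega$. This gives the first claim.

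Let $\tau$ be a defining section of the boundary, of small norm. Put $\chi_r=\chi(\log\log|\tau|^{-2}-r)$, where $\chi$ is a decreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The forms $\sqrt{-1}\,\partial\chi_r\wedge\bar\partial\chi_r\wedge\omega^{m-1}$ are bounded by a fixed multiple of $\omega_P^m$, and their supports leave every compact set.
\end{proof}

\noindent{\it Proof of (\ref{moment})}: All integrals are with respect to $\mu$. Fix $T>2$ and put
$$z_k=e^{v_k-f}\min(e^{\sigma f},T),\qquad\zeta_k=\max(z_k-2,0).$$
These functions are locally Lipschitz and bounded by $T$. On the support of $\zeta_k$ we have $v_k-(1-\sigma)f\ge\log2$. By (\ref{unique}), $v_k$ is smooth near this support, and there (\ref{drift}) gives
\begin{equation}\tag{1}
|\partial v_k|^2\le\frac{16a}{g}(-\Delta v_k),\qquad-\Delta v_k\ge\frac{a}{200g^2}.
\end{equation}
Almost everywhere on $S$, (\ref{drift}.1) also gives
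\begin{equation}\tag{2}
\sum_k|\partial v_k|^2\le\sum_k\frac{4a^2}{kg^2}|\theta|^2\le\frac{4a^2}{g}|\theta|^2.
\end{equation}

We next estimate $\partial\zeta_k$. Almost everywhere $|\partial\zeta_k|\le z_k(|\partial v_k|+|\partial f|)$. Near a point with $f=0$ all the $\zeta_k$ vanish. At almost every other point there is an index $j$ with $f=v_j$ and $\partial f=\partial v_j$, and then $z_k\le z_j$ for all $k$. So almost everywhere
\begin{align*}
\sum_k|\partial\zeta_k||\partial v_k|&\le\frac32\sum_kz_k|\partial v_k|^2+\frac g2z_j|\partial v_j|^2\\
&\le2g\sum_k(\zeta_k+2)|\partial v_k|^2\\
&\le32a\sum_k\zeta_k(-\Delta v_k)+16a^2|\theta|^2,
\end{align*}
where the last line uses (1) and (2).

Let $I_r=\sum_k\int\chi_r\zeta_k(-\Delta v_k)$, which is finite. We integrate by parts, and recall that $32a=1/2$:
$$I_r\le\frac12I_r+16a^2\int|\theta|^2+T\sum_k\int|\partial\chi_r||\partial v_k|.$$
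The last term tends to zero by (2) and (\ref{cutoff}). By monotone convergence,
$$\sum_k\int\zeta_k(-\Delta v_k)\le32a^2\int|\theta|^2.$$
Now use the second inequality of (1), and the fact that $\sum\zeta_k\ge\min(e^{\sigma f},T)-2$. Letting $T\to\infty$, we get
$$\int e^{\sigma f}\le2+100g^2\int|\theta|^2\le401m^2\int|\theta|^2.$$
Where $\sys<1$ we have $U_1=-2\log\sys$, and so
$$\sigma f\ge\sigma v_1\ge\frac{\log(1/\sys)}{128g^3}\ge\frac{\log(1/\sys)}{2^{10}m^3}.$$
Where $\sys\ge1$ the outer inequality holds because $f\ge0$.\qed

\medskip

\noindent{\it Proof of (\ref{THM})}: Apply (\ref{moment}) to a connected affine \'etale chart $S$ of $\cM$. It has constant degree over a dense open subset, so averages over $S$ and over $\cM$ agree. By ($*$) and (\ref{degree}),
$$\int|\theta|^2d\mu\le2m+2m(m+1)(p+1).$$
By (\ref{rank}), $m\le m_0$ for an absolute constant $m_0$. Markov's inequality now gives the theorem with $c=2^{-10}m_0^{-3}$.\qed

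\medskip

\noindent{\it Proof of (\ref{compact})}: Choose $\epsilon_0$ with $C\epsilon_0^c<1$. Let $\mathcal K$ be the set of principally polarized Hodge structures of type $(1,m,m,1)$ with $m\le m_0$ and $\sys\ge\epsilon_0$. The Weil operator gives a proper map from the period domain to the Siegel space. So $\mathcal K$ is compact, by Mahler's criterion for ${\rm Sp}_{2m+2}(\Z)$.

Polarize $X$. If (2) fails, then $\cP$ is smooth at the images of all codimension one points of $\overline{\cM}$, so $\cM$ is immersed in codimension one. As $b_1(X)=0$, all of $H^3$ is primitive, and (\ref{THM}) gives (1).\qed

\medskip

The Strominger--Yau--Zaslow picture describes a Calabi--Yau $n$-fold near a large complex structure limit as fibered by small special Lagrangian tori over an $n$-dimensional base. The next statement limits how much of a moduli space can look like this.

\begin{cor}\label{syz}
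Let $\cM$ satisfy the assumptions of (\ref{THM}). Consider those $X\in\cM$ which admit the following data:
\begin{enumerate}
\item a K\"ahler metric whose class lies on the real ray of the polarization;
\item an open set $X'\subset X$ with a smooth proper $1$-Lipschitz map $\pi$ onto a ball of radius $\rho$ in $\R^n$, such that some regular fiber is a connected special Lagrangian and $\vol(X')\le\epsilon\rho^{2n}$.
\end{enumerate}
They lie in a set of measure at most $C\epsilon^{c/2}$.
\end{cor}

\begin{proof}
The class of the fiber is primitive because the fiber is Lagrangian. It is nonzero because the holomorphic volume form has nonzero period on it. The unit ball in $\R^n$ has volume greater than $1$ for $n=3,4$. So our ball carries a compactly supported $n$-form $\alpha$ with integral $1$ and $|\alpha|\le\rho^{-n}$. The closed form $\pi^*\alpha$ is Poincar\'e dual to the fiber. The Hodge norm of a primitive class is the least $L^2$ norm of a representative, so $\sys(X)^2\le\vol(X')\rho^{-2n}\le\epsilon$. Now apply (\ref{THM}).
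\end{proof}

\begin{rmk}\label{igusa}
For families that are not complete there is no uniform bound of this kind, even in weight one and with Zariski dense monodromy. By \cite{ig}, the Satake compactification of $\mathcal A_2$ is ${\rm Proj}\,\C[E_4,E_6,\chi_{10},\chi_{12}]$, and its boundary is $\chi_{10}=\chi_{12}=0$. The curves
$$\chi_{10}=\alpha E_4E_6,\qquad\chi_{12}=\beta E_4^3$$
sweep out a dense open set. For very general $(\alpha,\beta)$ the curve is thus Hodge generic, and its monodromy is Zariski dense in ${\rm Sp}_4$ by \cite{an}. As $(\alpha,\beta)\to0$ these curves converge to the boundary. So the supremum of $\sys$ along them tends to zero.
\end{rmk}

\end{document}
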